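# Identification via Channels with Noisy Feedback: Capacity and Strong Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identification over a discrete memoryless channel whose sender receives a *noisy* feedback signal. Ahlswede and Zhang bounded the capacity of this problem in 1995 and left a gap between their bounds. We close the gap: their lower bounds are the capacities, for randomized and for deterministic encoders, and the *strong converse* holds (Theorem 1). The capacities are attained by reconciling the sender's private observations, block by block, into a shared key. The converse shows that an arbitrary identification code, which need not produce any key, pays the same reconciliation cost. Its main step shows that the output distributions of a code remain separated when evaluated only on a small product grid. We also determine the identification capacity of channels assisted by correlated sources (Theorem 2) and of channels with causal state information at the encoder, with a secure version of the latter.

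**Index Terms:** identification, noisy feedback, common randomness, causal state information, strong converse.

## I. Introduction

This paper concerns identification over a channel that returns a noisy signal to the encoder. In identification, introduced by Ahlswede and Dueck [1], the receiver (Bob) only tests whether the sender (Alice) holds one particular identity. The number of identities can then grow doubly exponentially in the blocklength. Without feedback the second-order rate is Shannon's capacity, with a strong converse due to Han and Verdú [3], [4]. Noiseless feedback can increase the rate, because the channel output becomes common randomness [2].

Ahlswede and Zhang [5] considered noisy feedback. Their lower bounds come from generating common randomness, and their upper bound for randomized encoders is of the resolvability type. These bounds agree without feedback and with noiseless feedback, but not in general. The same difficulty arises when Alice and Bob observe correlated sources: the common randomness capacity is known [6], but it has supplied only a lower bound for identification [8], [9]. The relation between the two capacities is discussed in [7]. For recent developments see the survey [10], and [11] for noiseless feedback. To our knowledge, neither gap has been closed.

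Our achievability proof draws on the work of Han and Sasaki [12] on wiretap channels with causal state information, which builds on Chia and El Gamal [13]. In [12], a state sequence seen only by Alice becomes a shared key. She describes each block of states during the next block, and the description is charged to the capacity of the same channel. Han and Sasaki also prove that this charge is unavoidable for codes that *reproduce the state* at Bob [12, Theorem 5].

Applied to the feedback signal, the reconciliation scheme attains the rates of [5]. For the converse, we measure how well an arbitrary code lets Bob reproduce one block of Alice's observations from his outputs in the other blocks. This partial reproduction pays the same charge, and it turns out to control the number of identities.

The paper proceeds as follows.

Section II states the problem and the main result (Theorem 1).

Section III proves Theorem 1. Three auxiliary lemmas are proved in the appendices.

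Section IV treats correlated sources, causal state information and secure identification (Theorem 2 and Corollaries 1 and 2).

Section V compares the results and the method with earlier work, and Section VI concludes.

## II. Problem Statement and the Result

All alphabets are finite and logarithms are natural. A memoryless channel with noisy feedback is a transition probability $W(y,z|x)$. Alice sends $X$, Bob receives $Y$, and $Z$ is returned to Alice. Let $C$ be the Shannon capacity of the channel from $X$ to $Y$.

An $(n,N,\lambda_1,\lambda_2)$ identification code assigns to each identity $i\in[1:N]$

(i) an encoder, given by kernels $f_i(x_t|x^{t-1},z^{t-1})$ for $t\in[1:n]$, and

(ii) an acceptance set $\mathcal D_i\subseteq\mathcal Y^n$,

such that
$$\Pr\nolimits_i\{Y^n\notin\mathcal D_i\}\le\lambda_1,\qquad \Pr\nolimits_i\{Y^n\in\mathcal D_{i'}\}\le\lambda_2\quad(i'\ne i).$$
Let $N_{\rm r}(n,\lambda_1,\lambda_2)$ be the largest possible $N$. Define $N_{\rm d}(n,\lambda_1,\lambda_2)$ in the same way for deterministic encoders.

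Let $\mathcal P$ be the set of laws $p(x)W(y,z|x)p(u|x,z)$ that satisfy
$$I(U;Z|XY)\le I(X;Y),\tag{1}$$
and put
$$C_{\rm r}=\max_{\mathcal P}I(UX;Y),\qquad C_{\rm d}=\max_{\mathcal P}I(U;Z|X).\tag{2}$$

**Theorem 1.** *Let $C>0$. For all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,*
$$\lim_{n\to\infty}\frac1n\ln\ln N_{\rm r}(n,\lambda_1,\lambda_2)=C_{\rm r},\qquad \lim_{n\to\infty}\frac1n\ln\ln N_{\rm d}(n,\lambda_1,\lambda_2)=C_{\rm d}.$$

The variable $U$ is the part of the feedback signal that Bob reproduces. The left side of (1) is the rate needed to describe it, and the right side is the rate that the channel offers. The new content of the theorem is the converse.

**Remark 1.** Since $I(U;Z|X)=I(U;Y|X)+I(U;Z|XY)$, condition (1) is equivalent to
$$I(U;Z|X)\le I(UX;Y).\tag{3}$$
By the support lemma [14], it suffices to take $|\mathcal U|\le|\mathcal X||\mathcal Z|+1$.

**Remark 2.** If $C=0$, the law of $Y^n$ does not depend on the encoder, so $N_{\rm r}=1$. For $Z=Y$ and $C>0$, (2) gives the values $\max H(Y)$ and $\max H(Y|X)$ of [2].

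## III. Proof of Theorem 1

Let $\mathcal P_\delta$ be defined like $\mathcal P$, with $\delta$ added to the right side of (1). Put
$$\Phi_{\rm r}(\delta)=\sup_{\mathcal P_\delta}I(UX;Y),\qquad \Phi_{\rm d}(\delta)=\sup_{\mathcal P_\delta}\min\{H(Z|X),I(UX;Y)\}.$$

**Lemma 1.** *Requiring strict inequality in (1) does not change the suprema in (2). Moreover, $\Phi_{\rm r}(\delta)\to C_{\rm r}$ and $\Phi_{\rm d}(\delta)\to C_{\rm d}$ as $\delta\downarrow0$.*

*Proof.* Take a law in $\mathcal P_\delta$. With probability $\gamma$, replace it by a capacity-achieving input with a constant auxiliary variable, and record the choice in $U$. This multiplies $I(U;Z|XY)$ and $I(U;Z|X)$ by $1-\gamma$. The quantities $I(UX;Y)$ and $H(Z|X)$ keep at least a fraction $1-\gamma$ of their values. By concavity, $I(X;Y)$ becomes at least $(1-\gamma)I(X;Y)+\gamma C$. Hence (1) holds strictly once $\gamma C>\delta$.

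It remains to show $\Phi_{\rm d}(0)=C_{\rm d}$. The inequality "$\ge$" follows from (3). Conversely, adjoin to $U$ the output of an erasure channel with input $Z$. Lower the erasure probability from one until it reaches zero or (3) becomes an equality. At that point $I(U;Z|X)$ equals $H(Z|X)$ or is at least the original $I(UX;Y)$. ∎

### Case A) Proof of achievability

We obtain the rates of [5] with the iterative scheme of [12], using Wyner–Ziv coding in place of Slepian–Wolf coding. Fix a law satisfying (1) strictly. For small $\varepsilon>0$ set
$$R_0=I(X;Y)-\varepsilon,\qquad R_2=I(U;Z|XY)+\varepsilon<R_0.$$
Let $R_1=R_0-R_2$ in the randomized case and $R_1=0$ in the deterministic case.

*Codebook generation.* For large blocklength $m$ we use two standard codes [14], [15].

1. A constant-composition channel code of rate $R_0$, with type tending to $p(x)$ and vanishing maximal error probability.
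2. For each codeword $\mathbf x$, a Wyner–Ziv code. From $(\mathbf x,\mathbf Z)$ it produces a sequence $\mathbf U$ and a bin index of rate $R_2$. With probability tending to one, uniformly in $\mathbf x$, the triple $(\mathbf x,\mathbf Z,\mathbf U)$ is typical and $\mathbf U$ is recovered from $\mathbf x$, $\mathbf Y$ and the bin index.

Choose the typicality tolerance so that, for every fixed $\mathbf u$, the triple $(\mathbf x,\mathbf Z,\mathbf u)$ is typical with probability at most $e^{-m(I(U;Z|X)-\varepsilon)}$.

*Encoding scheme.* There are $\ell+2$ blocks. In block $l\le\ell+1$, Alice sends the bin index of block $l-1$, a dummy for $l=1$, together with a fresh uniform index $F_l$ of rate $R_1$. Her key is $\mathsf K=(F_l,\mathbf U_l)_{l\le\ell}$. In the last block she sends a tag $g_i(\mathsf K)\in[1:Q]$, where $i$ is her identity and $Q$ is a constant.

*Decoding scheme and evaluation of errors.* After each block, Bob decodes its codeword and then the sequence $\mathbf U$ of the preceding block. He thus recovers $\mathsf K$ and the tag with probability $1-o(1)$. He accepts $i'$ if the tag equals $g_{i'}(\mathsf K)$.

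Let $\mathcal E$ be the event that the first $\ell$ triples are typical. Conditioning block by block gives, for every $\mathsf k$,
$$\Pr\{\mathsf K=\mathsf k,\mathcal E\}\le e^{-\ell mR},\qquad R=R_1+I(U;Z|X)-\varepsilon.$$
As in [2], choose the functions $g_i$ independently and uniformly at random. By Hoeffding's inequality, the probability over this choice that
$$\Pr\{g_i(\mathsf K)=g_{i'}(\mathsf K),\mathcal E\}>2/Q$$
is at most $\exp(-2e^{\ell mR}/Q^2)$. A union bound over pairs yields a code with $\lfloor\exp(e^{\ell mR}/Q^2)\rfloor$ identities and error probabilities $o(1)$ and $2/Q+o(1)$.

Here $R=I(UX;Y)-3\varepsilon$ in the randomized case and $R=I(U;Z|X)-\varepsilon$ in the deterministic case. Taking $Q$ and $\ell$ large and applying Lemma 1 proves achievability. ∎

### Case B) Proof of the converse for randomized encoders

Put $A_t=(X_t,Z_t)$, with alphabet $\mathcal A=\{(x,z):W(z|x)>0\}$, and let
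$$\alpha=\ln|\mathcal A|,\qquad T(y|x,z)=\frac{W(y,z|x)}{W(z|x)},\qquad \theta=1-\lambda_1-\lambda_2.$$
Under every identity, $Y^n$ is the output of the memoryless channel $T$ with input $A^n$. The output laws of distinct identities are at $\ell_1$ distance at least $2\theta$. We write $\mu T$ for the image of a measure $\mu$ under $T$ or a power of $T$.

We shall divide the time indices into a bounded number of blocks, so that an output law becomes an array with one axis per block. The lines of this array lie close to a small family that does not depend on the identity. This allows each axis to be subsampled.

*Partition of the time indices.* For a partition $\Omega_0,\dots,\Omega_K$ of $[1:n]$, let $\mathbf A_k$ and $\mathbf Y_k$ be the subsequences indexed by $\Omega_k$. Put
$$B=(\mathbf A_0,\mathbf Y_1,\dots,\mathbf Y_K),$$
and let $B_{-k}$ be $B$ without $\mathbf Y_k$.

**Lemma 2 (Partition lemma).** *For every law of $A^n$ and every integer $L\ge2$, there is a partition with $K\le L^L$ such that*
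$$\alpha|\Omega_0|+\sum_{k=1}^K\Big[\sum_{t\in\Omega_k}H(A_t|B_{-k})-H(\mathbf A_k|B_{-k})\Big]\le\frac{4\alpha n}{L}.\tag{4}$$

*Proof.* See Appendix A. ∎

For a law $\psi$ on $\mathcal A$, define a Markov kernel on the support of $\psi T$ by
$$\Pi_\psi(y,y')=\sum_a\frac{\psi(a)T(y|a)}{\psi T(y)}\,T(y'|a).$$
Using its $j$-step return probabilities, put
$$\rho_j(\psi)=\sum_y\psi T(y)\ln\frac{\Pi_\psi^j(y,y)}{\psi T(y)}.$$

**Lemma 3 (Return probability lemma).** *We have $\psi T(y)\le\Pi^j_\psi(y,y)\le1$. For every $\xi>0$ there is a $j$ with the following property. For each $\psi$, some function $V$ of $A\sim\psi$ satisfies*
$$I(V;A|Y)\le\xi,\qquad \rho_j(\psi)\le I(V;Y)+\xi.$$

*Proof.* See Appendix B. ∎

Fix $\xi>0$, take $j$ from Lemma 3, and choose $L$ so that
$$\frac{4\alpha}{L}\le\xi,\qquad \frac{(j+1)(4\alpha+2)}{L\xi}\le\frac{\theta}{20}.\tag{5}$$
All terms $o(\cdot)$ and $O(\cdot)$ below are uniform over codes and identities.

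Apply Lemma 2 to each identity and discard empty blocks with $k\ge1$. At least $N'=N(L^L+1)^{-n}$ identities share one partition, and we keep only these. Since $Y^n$ is obtained from $B$ through a fixed channel, their laws of $B$ are also $2\theta$-separated.

*Profiles.* Fix an identity and write $P$ for its probabilities. Choose a finite set $\mathcal U$ of laws on $\mathcal A$, depending only on $L$, such that every law is bounded pointwise by $e^{1/L}u$ for some $u\in\mathcal U$.

For $t\in\Omega_k$ with $k\ge1$, let $U_t\in\mathcal U$ be such a bound for the posterior $P(A_t=\cdot\,|B_{-k})$. It is Bob's reproduction of $A_t$ from the other blocks. Put $\bar U_t=(k,U_t)$, and put $\bar U_t=0$ for $t\in\Omega_0$.

Let $\tau$ be the joint type of $(\bar U_t,A_t)_{t\le n}$. Let $\tau_k$ be the joint type of $(U_t,A_t)_{t\in\Omega_k}$, and write $\psi_{k,u}=\tau_k(\cdot|u)$. For a sequence $\mathbf u$ indexed by $\Omega_k$, define the product law
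$$\Psi_{\mathbf u}=\prod_{t\in\Omega_k}\psi_{k,u_t}.$$
With $\mathbf U_k=(U_t)_{t\in\Omega_k}$, set
$$s_k=\ln\frac{P(\mathbf A_k|B_{-k})}{\Psi_{\mathbf U_k}(\mathbf A_k)},\qquad d_k=\max\{0,\lceil s_k\rceil\}.$$
The *profile* of $(A^n,B)$ is $\pi=(\tau,d_1,\dots,d_K)$. Since $d_k\le n\alpha+1$, there are at most $n^c$ profiles, for a constant integer $c$.

A profile is *admissible* if
$$(j+1)\sum_kd_k\le\xi n,\qquad \|\tau_{XZ}-\tau_XW_{Z|X}\|_1\le n^{-1/4},\tag{6}$$
and if, under the law $\tau(\bar u,a)T(y|a)$,
$$I(\bar U;Z|XY)\le I(X;Y)+2\xi.\tag{7}$$
Condition (7) is the reconciliation charge (1).

**Lemma 4 (Reconciliation lemma).** *The profile is admissible with probability at least $1-\theta/20-o(1)$.*

*Proof.* The empirical conditional law maximizes likelihood, so
$$\Psi_{\mathbf U_k}(\mathbf A_k)\ge\prod_{t\in\Omega_k}U_t(A_t)\ge e^{-|\Omega_k|/L}\prod_{t\in\Omega_k}P(A_t|B_{-k}).$$
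By (4), $\sum_k\mathrm E s_k\le(4\alpha+1)n/L$. Each conditional type class has probability at most one under its own product law. Hence $\mathrm Ee^{-s_k}$ is at most polynomial in $n$, and by Jensen's inequality the negative part of $s_k$ has mean $O(\ln n)$. Thus $\sum_k\mathrm Ed_k\le(4\alpha+2)n/L$ for large $n$.

By Markov's inequality and (5), the first condition in (6) fails with probability at most $\theta/20$. The second fails with probability $o(1)$, by Azuma's inequality for the martingale differences $1\{X_t=x\}(1\{Z_t=z\}-W(z|x))$.

For (7), let $\hat\tau$ be the joint type of $(\bar U_t,X_t,Z_t,Y_t)_{t\le n}$, and consider
$$\Lambda=\prod_{t=1}^n\frac{\hat\tau(Y_t)\,\hat\tau(Z_t|X_t,Y_t,\bar U_t)}{W(Y_t,Z_t|X_t)}.\tag{8}$$
The labels are functions $\bar u_t(\mathbf a_0,y^n)$. For a fixed type $\hat\tau$ and a fixed argument $\mathbf a_0$,
$$\sum_{y^n}\sum_{x^n,z^n}\prod_t\hat\tau(y_t)\,f_i(x_t|x^{t-1},z^{t-1})\,\hat\tau\big(z_t|x_t,y_t,\bar u_t(\mathbf a_0,y^n)\big)=1.$$
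Summing over $\hat\tau$ and $\mathbf a_0$ gives $\mathrm E\Lambda\le e^{\xi n+O(\ln n)}$. On the other hand, with entropies computed under $\hat\tau$,
$$\tfrac1n\ln\Lambda\ge H(YZ|X)-H(Y)-H(Z|XY\bar U)=I(\bar U;Z|XY)-I(X;Y).$$
So the last difference is at most $\xi+o(1)$ with probability $1-o(1)$.

Finally, given $A^n$ and $B_{-k}$, the labels in block $k$ are fixed and the outputs in that block are independent with laws $T(\cdot|A_t)$. The same holds for block $0$ given $A^n$. Hoeffding's inequality shows that $\hat\tau$ is within $o(1)$ of $\tau T$ with probability $1-o(1)$. Uniform continuity of entropy now gives (7). ∎

*Making the profile a function of $A^n$.* Call two values of $B$, or of $B_{-k}$, *neighbors* if they have the same $\mathbf a_0$ and differ in at most $n^{2/3}$ outputs. Each value has at most $\beta=e^{o(n)}$ neighbors.

Call a pair $(a^n,b)$ of positive probability *regular* if, for all $k$ and all neighbors $b'_{-k}$ of $b_{-k}$,
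$$P(b'_{-k})\le n\beta P(b_{-k}),\qquad P(\mathbf a_k,b'_{-k})\le n\beta P(\mathbf a_k,b_{-k}).\tag{9}$$
The first inequality fails with probability at most
$$\frac1{n\beta}\sum_{b_{-k}}\ \sum_{\text{neighbors }b'_{-k}}P(b'_{-k})\le\frac1n,$$
and the second is treated in the same way. So $(A^n,B)$ is regular with probability $1-o(1)$.

Call a pair *good* if it is regular and has an admissible profile. Discard every $a^n$ for which the conditional probability of a good pair is less than $1/2$. By Lemma 4, this discards mass at most $\theta/10+o(1)$.

For each remaining $a^n$, let $\pi(a^n)$ be the most probable profile among its good pairs. The set of $b$ that form a good pair with this profile has conditional probability at least $1/(2n^c)$. Given $a^n$, the coordinates of $B$ are independent. McDiarmid's inequality for the Hamming distance to this set shows that $B$ has a neighbor $b'$ in the set with probability $1-o(1)$. This is the blowing-up argument of [20].

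Suppose that $(a^n,b)$ is regular and has such a neighbor $b'$. Let $\mathbf u$ be the label sequence computed from $b'_{-k}$. Applying (9) at both pairs gives
$$(\mathbf u,\mathbf a_k)\text{ has type }\tau_k,\qquad P(\mathbf a_k|b_{-k})\le\Gamma_k\Psi_{\mathbf u}(\mathbf a_k),\tag{10}$$
where $\Gamma_k=(n\beta)^2e^{d_k}$, and $\tau_k,d_k$ belong to $\pi(a^n)$.

Let $\nu$ be the law of $B$. For admissible $\pi$, put $\nu_\pi(b)=P\{B=b,\ \pi(A^n)=\pi\}$. Then
$$\Big\|\nu-\sum_\pi\nu_\pi\Big\|_1\le\theta/10+o(1).\tag{11}$$

*Lines of the array.* We need a covering estimate.

**Lemma 5 (Covering lemma).** *Let $\Psi$ be an input law of a finite channel $T$. Let $\mathcal G$ be a subset of the support of $\Psi T$ on which $\Pi^j_\Psi(y,y)\le e^\kappa\Psi T(y)$. For $\Gamma\ge1$ and $\delta>0$, the set*
$$\{1_{\mathcal G}\cdot\mu T:\ 0\le\mu\le\Gamma\Psi,\ \|\mu\|_1\le1\}$$
*contains a $4\delta$-net in $\ell_1$ whose size has logarithm at most $e^\kappa(\Gamma/\delta^2)^j\ln(1+2\sqrt\Gamma/\delta)$.*

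*Proof.* See Appendix C. ∎

For an admissible $\pi$ and a block $k\ge1$, let $q_k$ be the $|\Omega_k|$-fold product of the $Y$-marginal of $\tau_kT$. Write $I_k$ for mutual information under $\tau_kT$, and set
$$\iota_k=|\Omega_k|\,I_k(U;Y),\qquad \kappa_k=|\Omega_k|\sum_u\tau_k(u)\rho_j(\psi_{k,u}),\qquad \eta=n^{-c-1}.$$

**Lemma 6 (Line lemma).** *There are finite sets $\mathcal F_{\pi,k}$ of nonnegative functions on $\mathcal Y^{\Omega_k}$, independent of the identity, such that every $f\in\mathcal F_{\pi,k}$ satisfies*
$$\|f\|_1\le2,\qquad f\le e^{\iota_k+d_k+o(n)}q_k,\tag{12}$$
*and such that*
$$\ln|\mathcal F_{\pi,k}|\le e^{\kappa_k+jd_k+o(n)}.\tag{13}$$
*For each identity there are arrays $\nu_{\pi,k}(b)=\nu(b_{-k})f_{b_{-k}}(\mathbf y_k)$, with every $f_{b_{-k}}\in\mathcal F_{\pi,k}$, for which*
$$\sum_{\pi,k}\|\nu_\pi-\nu_{\pi,k}\|_1=o(1).\tag{14}$$

*Proof.* For each $\mathbf u$ whose type is the $U$-marginal of $\tau_k$, let $\mathcal G_{\mathbf u}$ be the set of $\mathbf y$ with
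$$0<\Psi_{\mathbf u}T(\mathbf y)\le e^{\iota_k+n^{2/3}}q_k(\mathbf y),\qquad \Pi^j_{\Psi_{\mathbf u}}(\mathbf y,\mathbf y)\le e^{\kappa_k+n^{2/3}}\Psi_{\mathbf u}T(\mathbf y).$$
Suppose that $(\mathbf u,\mathbf a)$ has type $\tau_k$ and that $\mathbf Y$ is the output for input $\mathbf a$. The kernel $\Pi_{\Psi_{\mathbf u}}$ is a tensor product. The logarithms of the two ratios above are therefore sums of independent terms, with means $\iota_k$ and $\kappa_k$. Their variances are $O(n)$, by the first assertion of Lemma 3 and the bound $p\ln^2p\le1$ on $[0,1]$. By Chebyshev's inequality,
$$\Pr\{\mathbf Y\notin\mathcal G_{\mathbf u}\}=O(n^{-1/3}).\tag{15}$$

Apply Lemma 5 to each $\Psi_{\mathbf u}$ and $\mathcal G_{\mathbf u}$, with $\Gamma=\Gamma_k$ and $\delta=\eta/(4\beta)$. Let $\mathcal F_{\pi,k}$ consist of all sums, of total mass at most two, of at most $\beta$ elements of these nets. There are only $e^{O(n)}$ sequences $\mathbf u$, so (12) and (13) hold.

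For a given identity,
$$\nu_\pi(b)=\nu(b_{-k})\sum_{\mathbf a_k}P\{\mathbf A_k=\mathbf a_k,\ \pi(A^n)=\pi\mid b_{-k}\}\,T(\mathbf y_k|\mathbf a_k).$$
Keep those $\mathbf a_k$ that satisfy (10) for the label sequence of some neighbor of $b_{-k}$, and group them by the first such neighbor. This gives at most $\beta$ measures $\mu$, each bounded by its own $\Gamma_k\Psi_{\mathbf u}$. Restrict each $\mu T$ to $\mathcal G_{\mathbf u}$, replace it by a nearest net element, and let $f_{b_{-k}}$ be the sum. Its mass is at most $1+\eta$.

The dropped sequences have total probability $o(1)$, summed over $\pi$, by the argument leading to (10). The restrictions lose $o(1)$ in total, by (15). The replacements cost at most $\eta$ per profile and block. This proves (14). ∎

*Subsampling.* Independently for each $(\pi,k)$, draw $M_{\pi,k}$ independent points $\mathbf y^{(l)}$ from $q_k$. Define
$$\|g\|_*=\frac1{M_{\pi,k}}\sum_l\frac{|g(\mathbf y^{(l)})|}{q_k(\mathbf y^{(l)})}.$$
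Consider $g=\gamma f-(1-\gamma)f'$, where $f,f'\in\mathcal F_{\pi,k}$ and $\gamma\in[0,1]$ is a multiple of $\eta$. By (12), the summands are bounded by some $G=e^{\iota_k+d_k+o(n)}$, and their mean is $\|g\|_1\le2$. Bernstein's inequality gives
$$\Pr\big\{\big|\|g\|_*-\|g\|_1\big|>\eta\big\}\le2\exp\big(-M_{\pi,k}\eta^2/(5G)\big).$$
By (13), we can therefore choose
$$M_{\pi,k}=\exp\big(\iota_k+\kappa_k+(j+1)d_k+o(n)\big)\tag{16}$$
so that, with probability $1-o(1)$, all these deviations are at most $\eta$, for all $(\pi,k)$ at once.

On this event $\|f\|_*\le3$ for every $f\in\mathcal F_{\pi,k}$. Rounding an arbitrary $\gamma$ thus changes $\|g\|_1$ by at most $4\eta$ and $\|g\|_*$ by at most $6\eta$. Consequently, for all $w,w'\ge0$,
$$\|wf-w'f'\|_1\le\|wf-w'f'\|_*+11\eta(w+w').\tag{17}$$

For an array $g(b)$, define $\|g\|_{\pi,k}$ by summing $|g|$ along the axes $0,k+1,\dots,K$ and using the weighted samples along the axes $1,\dots,k$. Then $\|g\|_{\pi,0}=\|g\|_1$ and $\mathrm E\|g\|_{\pi,k}\le\|g\|_1$.

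Take two identities, and mark the second by a prime. Applying (17) to each line parallel to axis $k$ gives
$$\|\nu_{\pi,k}-\nu'_{\pi,k}\|_{\pi,k-1}\le\|\nu_{\pi,k}-\nu'_{\pi,k}\|_{\pi,k}+11\eta\big(\|\nu\|_{\pi,k-1}+\|\nu'\|_{\pi,k-1}\big).$$
Use the triangle inequality on both sides and telescope over $k$. We obtain
$$\sum_\pi\|\nu_\pi-\nu'_\pi\|_1\le\sum_\pi\|\nu_\pi-\nu'_\pi\|_{\pi,K}+\Delta+\Delta',\tag{18}$$
where
$$\Delta=\sum_{\pi,k}\Big(\|\nu_\pi-\nu_{\pi,k}\|_{\pi,k-1}+\|\nu_\pi-\nu_{\pi,k}\|_{\pi,k}+11\eta\|\nu\|_{\pi,k-1}\Big).$$
The quantity $\Delta$ involves only one identity, and $\mathrm E\Delta=o(1)$ by (14).

By Markov's inequality, each identity satisfies
$$\Delta\le\theta/10,\qquad \sum_\pi\|\nu_\pi\|_{\pi,K}\le4$$
with probability at least $3/4-o(1)$. Hence some choice of samples satisfies (17) and gives these two bounds for at least half of the identities. By (11) and (18), any two of those identities satisfy $\sum_\pi\|\nu_\pi-\nu'_\pi\|_{\pi,K}\ge\theta$.

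Their weighted sample values are thus $\theta$-separated points in a ball of radius four in $\ell_1^D$, where
$$D=e^{\alpha|\Omega_0|}\sum_\pi\prod_kM_{\pi,k}.$$
A volume comparison gives
$$N'\le2(1+8/\theta)^D.\tag{19}$$

*Evaluation of the dimension.* Fix an admissible profile. For each $(k,u)$ with $k\ge1$, take the function $V$ that Lemma 3 assigns to $\psi_{k,u}$. On block $0$ let $V$ be constant. Put $U^*=(\bar U,V)$. Under $\tau T$,
$$\frac1n\sum_k(\iota_k+\kappa_k)\le\sum_k\frac{|\Omega_k|}{n}I_k(UV;Y)+\xi\le I(U^*;Y)+\xi.\tag{20}$$
By (7) and Lemma 3,
$$I(U^*;Z|XY)\le I(\bar U;Z|XY)+I(V;A|Y\bar U)\le I(X;Y)+3\xi.$$

The alphabet of $U^*$ is bounded independently of $n$. By (6), every limit point of these laws belongs to $\mathcal P_{3\xi}$. Compactness therefore gives
$$I(U^*;Y)\le I(U^*X;Y)\le\Phi_{\rm r}(3\xi)+o(1),$$
uniformly over admissible profiles. Combining (4)–(6), (16), (19) and (20), we find
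$$\limsup_{n\to\infty}\frac1n\ln\ln N\le\Phi_{\rm r}(3\xi)+3\xi.$$
Letting $\xi\downarrow0$ and using Lemma 1 completes Case B). ∎

### Case C) Proof of the converse for deterministic encoders

Put $R=\Phi_{\rm d}(3\xi)+\xi$. By the same compactness argument, for large $n$ every admissible profile has $H(Z|X)\le R$ or $I(U^*X;Y)\le R$.

Consider a profile with $H(Z|X)\le R$. For a deterministic encoder, $\prod_t\tau(z_t|x_t(z^{t-1}))$ is a probability law on $\mathcal Z^n$. It gives mass $e^{-nH(Z|X)}$ to each path of joint type $\tau_{XZ}$, so there are at most $e^{nR}$ such paths. The true probability $\prod_tW(z_t|x_t)$ of a path is determined by the path itself. Hence $\nu_\pi$ takes at most $(|\mathcal A|^n+1)^{e^{nR}}$ values as the identity varies.

Pass to a largest set of identities on which $\nu_\pi$ is constant for all such profiles. This reduces $\ln N'$ by at most $e^{nR+o(n)}$. These profiles now contribute nothing to the left side of (18), and we subsample only the others. By (16) and (20), $D\le e^{n(R+3\xi)+o(n)}$. Letting $\xi\downarrow0$ and using Lemma 1 completes the proof of Theorem 1. ∎

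## IV. Further Capacity Results

We first consider *correlation-assisted* identification. Alice and Bob are connected by a channel $W_0(y_0|x)$ of capacity $C$. They also observe $Z^n$ and $Y_1^n$, respectively, where the pairs $(Z_t,Y_{1t})$ are i.i.d. and independent of the channel noise. Alice sees all of $Z^n$ in advance and may randomize.

**Theorem 2.** *Let $C>0$. For all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$, the correlation-assisted identification capacity is*
$$C+\max\{I(U;Y_1):\ U\to Z\to Y_1,\ \ I(U;Z|Y_1)\le C\}.\tag{21}$$

*Proof.* For achievability, apply Theorem 1 with $Y=(Y_0,Y_1)$, a capacity-achieving $X$, and $U$ generated from $Z$ alone.

For the converse, let $T(y|x,z)=W_0(y_0|x)p(y_1|z)$. The causal structure entered Case B) only through the admissibility conditions and Lemma 4. Replace the second condition in (6) by $\|\tau_Z-p_Z\|_1\le n^{-1/4}$, and replace (8) by
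$$\Lambda=\prod_t\frac{\hat\tau(Y_t)\,\hat\tau(Z_t|Y_t,\bar U_t)}{p(Z_t)\,T(Y_t|A_t)}.$$
The numerator does not involve $x^n$, so the encoder $f_i(x^n|z^n)$ sums out. We again have $\mathrm E\Lambda\le e^{\xi n+O(\ln n)}$. Lemma 4 therefore holds with (7) replaced by
$$I(\bar UY;Z)\le I(XZ;Y)+2\xi.$$

The argument through (20) is unchanged. It bounds the rate by $I(U^*;Y)+3\xi$ for a limiting law with
$$I(U^*Y;Z)\le I(XZ;Y)+3\xi\le C+I(Z;Y_1)+3\xi.$$
Put $U=(U^*,Y_0)$. Then $U\to Z\to Y_1$ is a Markov chain and $I(U;Z|Y_1)\le C+3\xi$. Also
$$I(U^*;Y)=I(U^*;Y_0)+I(U^*;Y_1|Y_0)\le C+I(U;Y_1).$$
Erasing $U$ with probability $3\xi/(C+3\xi)$ restores the constraint in (21) and loses only $O(\xi)$. Let $\xi\downarrow0$. ∎

Next let $p(y|x,s)$ be a channel with i.i.d. states known causally at Alice only, as in [12]. Let $\Theta$ denote a Shannon strategy [22], that is, a map from states to inputs.

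**Corollary 1.** *If this channel has positive Shannon capacity, its randomized and deterministic identification capacities are*
$$\max I(U\Theta;Y)\qquad\text{and}\qquad\max I(U;S|\Theta),$$
*respectively. The maxima are over $\Theta$ independent of $S$ and kernels $p(u|\Theta,s)$ with $I(U;S|\Theta Y)\le I(\Theta;Y)$. The strong converse holds.*

*Proof.* A causal encoder chooses a strategy from the past and then applies it to the current state. This is exactly an encoder for the channel with input $\Theta$ and feedback signal $Z=S$. Apply Theorem 1. ∎

Now add an eavesdropper with her own memoryless channel output. Call a sequence of identification codes *secure* if the largest total variation distance between her output laws under two identities tends to zero. The next statement extends the positive half of the dichotomy theorem of [5].

**Corollary 2.** *In the setting of Theorem 1 or Corollary 1, suppose that the strong secrecy capacity is positive. Then the secure identification capacity with randomized encoding equals the capacity without an eavesdropper.*

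*Proof.* The converse is immediate. In Case A), the first $\ell+1$ blocks do not depend on the identity. Send the tag with a strongly secure code for $Q$ messages. Since $Q$ is fixed, small average error and leakage imply small error for every tag. By Pinsker's inequality, the eavesdropper's law in the last block is also close to one fixed law for every tag. Her whole observation is therefore asymptotically the same under all identities. ∎

Sufficient conditions for the hypothesis of Corollary 2 with causal states are given in [12, Theorem 1].

## V. Comparison with the Previous Results

For $C>0$, Ahlswede and Zhang [5] proved that the randomized capacity lies between $C_{\rm r}$ and
$$\max_{p(x)}I(XZ;Y).\tag{22}$$
For deterministic encoders they obtained the lower bound $C_{\rm d}$, with upper bounds (22) and $\max_{p(x)}H(Z|X)$. Theorem 1 shows that both lower bounds are exact.

The gap can be an arbitrarily large factor. In Theorem 2, let $Z$ be a uniform bit and let $Y_1$ equal $Z$ with probability $1/2$ and be erased otherwise. Then $I(U;Y_1)=I(U;Z|Y_1)=\frac12I(U;Z)$, so the capacity is
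$$C+\min\{C,\tfrac12\ln2\}.$$
The same value holds when $Z$ arrives as a feedback signal, because achievability used it only in that way. As $C\downarrow0$, the capacity is $2C$, whereas (22) equals $C+\frac12\ln2$.

The converse is related to earlier arguments as follows.

- Resolvability [4] approximates an output law by sampling *inputs*, at the rate $I(XZ;Y)$. We evaluate the law at sampled *outputs*. The product structure of the grid reduces the rate to $I(U^*;Y)$.
- The converses in [6] and [12, Theorem 5] assume that Bob recovers a key or the state. Here Bob recovers nothing, and the posterior labels $U_t$ take the place of a reproduced sequence.
- The exponent in (20) is related to Han's dual total correlation [23]. Austin [24] used that quantity to approximate measures by mixtures of products in transportation distance. Identification requires total variation and a sharp exponent.
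- Several ingredients are adapted from other work. Lemma 2 is a form of the pinning lemma [16], [17]. Lemma 3 uses the Gács–Körner common part [19]. Lemma 5 counts large eigenvalues through return probabilities, as in [18]. Sampling along a single axis is the empirical method for $\ell_1$ embeddings [21]. Their combination into the bound (19) is, to our knowledge, new.

## VI. Concluding Remarks

The reconciliation scheme of [12], applied to the feedback signal and followed by a short tag, is optimal for identification. With noisy feedback, causal state information or correlated sources, no more general code attains a higher rate, even when the two error probabilities sum to almost one.

Two cases are not covered. Our proof uses finite alphabets. For a *noncausal* state that also acts on the channel, the argument of Theorem 2 yields the constraint $I(UY;S)\le I(XS;Y)$, and we do not claim that the resulting upper bound is tight.

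## Appendix A. Proof of Lemma 2

For an index $t$, treat every other index $t'$ independently. Reveal $A_{t'}$ with probability $p$, reveal nothing with probability $e$, and otherwise reveal $Y_{t'}$. Let $h(p,e)\in[0,\alpha]$ be the conditional entropy of $A_t$ given these observations, averaged over $t$ and over the pattern. By data processing, $h$ does not increase when $p$ increases and $e$ decreases.

Define
$$p_1=0,\qquad e_l=(1-p_l)L^{-l},\qquad p_{l+1}=p_l+e_l,\qquad h_l=h(p_l,e_l).$$
Then $p_l\le2/L$ and $e_{l+1}\le e_l/L$. The sequence $h_l$ is nonincreasing, so $h_l-h_{l+1}\le\alpha/L$ for some $l\le L$.

Put $K=L^l$. Assign each index independently to $\Omega_0$ with probability $p_l$, and to each other block with probability $e_l$. Then
$$\mathrm E\sum_k\sum_{t\in\Omega_k}H(A_t|B_{-k})=n(1-p_l)h_l.$$
Order the indices by independent uniform ranks in $[0,1]$. The chain rule in this order gives
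$$\mathrm E\sum_kH(\mathbf A_k|B_{-k})=n(1-p_l)\int_0^1h\big(p_l+re_l,(1-r)e_l\big)\,dr.$$
For $r\le1-1/L$, the integrand is at least $h_{l+1}$. The difference between the two expectations is therefore at most $2\alpha n/L$. Since $\mathrm E|\Omega_0|\le2n/L$, some partition satisfies (4). ∎

## Appendix B. Proof of Lemma 3

The kernel $\Pi_\psi$ is a positive semidefinite contraction on $L^2(\psi T)$ that fixes constants. Hence $\Pi_\psi^j(y,y)$ lies in $[\psi T(y),1]$. As $j\to\infty$, it decreases to $\psi T(y)$ divided by the mass of the communicating class of $y$.

All outputs reachable from one input in the support of $\psi$ lie in the same class. Thus the class of $Y$ is almost surely a function $V$ of $A$, and
$$I(V;A|Y)=0,\qquad \rho_j(\psi)\downarrow H(V)=I(V;Y).$$
Extend this function arbitrarily to all of $\mathcal A$.

For fixed $j$, the function $\rho_j$ is continuous in $\psi$. Indeed, the term of an output $y$ lies between $0$ and $-\psi T(y)\ln\psi T(y)$, so it vanishes with the mass of $y$. Stationary paths through an output of vanishing mass also have vanishing probability. All remaining terms are continuous.

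The two mutual informations are continuous for fixed $V$. So each $\psi$ has a neighborhood on which both required inequalities hold for one $V$ and all sufficiently large $j$. Finitely many such neighborhoods cover the simplex. ∎

## Appendix C. Proof of Lemma 5

Define $\mathsf T:L^2(\Psi)\to L^2(\Psi T)$ by $\mathsf Tf(y)=\mathrm E[f(A)|Y=y]$. Then $\mathsf T\mathsf T^*=\Pi_\Psi$. If $\mu=f\Psi$ is as in the lemma, then $\|f\|_2\le\sqrt\Gamma$, and $1_{\mathcal G}\cdot\mu T$ has density $1_{\mathcal G}\mathsf Tf$ with respect to $\Psi T$.

Put $\sigma=\delta/\sqrt\Gamma$. Let $w_1,\dots,w_r$ be the orthonormal left singular functions of $1_{\mathcal G}\mathsf T$ with singular values at least $\sigma$. They are supported on $\mathcal G$, and $\langle w_l,\Pi_\Psi w_l\rangle\ge\sigma^2$. Jensen's inequality for the spectral measure gives $\langle w_l,\Pi_\Psi^jw_l\rangle\ge\sigma^{2j}$. Therefore
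$$r\sigma^{2j}\le\sum_{y\in\mathcal G}\Pi_\Psi^j(y,y)\le e^\kappa.$$

Each density $1_{\mathcal G}\mathsf Tf$ is within $\delta$ of the ball of radius $\sqrt\Gamma$ in the span of the $w_l$. That ball is covered by at most $(1+2\sqrt\Gamma/\delta)^r$ balls of radius $\delta$. The $L^2(\Psi T)$ distance between densities bounds the $\ell_1$ distance between the corresponding measures. The set in the lemma is thus covered by the same number of $\ell_1$ balls of radius $2\delta$. Choosing one member from each ball that meets the set gives the required net. ∎
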